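\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[The Bishop-Phelps-Bollob\'as property on $C^*$-algebras]{The Bishop-Phelps-Bollob\'as property for operators and bilinear forms on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for a $C^*$-algebra $A$, the pair $(A,\ell_2)$ has the Bishop-Phelps-Bollob\'as property if and only if $A$ is the direct sum of a commutative algebra and a finite-dimensional one. The same characterization holds when the range is any infinite-dimensional predual of a von Neumann algebra, and the condition is necessary for every infinite-dimensional noncommutative $L_p$-space with $1\le p<\infty$. We also determine all pairs of $C^*$-algebras which have the property for bilinear forms.
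\end{abstract}


\maketitle

\section{Introduction}

This paper concerns the Bishop-Phelps-Bollob\'as theorem for operators and bilinear forms defined on $C^*$-algebras. By the theorem of Bishop and Phelps \cite{BP}, every functional on a Banach space is a limit of norm attaining ones. Lindenstrauss \cite{L} showed that the analogous statement for operators fails in general, although it holds for reflexive domains. It also holds for weakly compact operators on $C(K)$, by work of Schachermayer \cite{S} and of Alaminos, Choi, Kim and Pay\'a \cite{ACKP}.

Bollob\'as found a form of the scalar theorem which also locates the point where the norm is attained. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$.

\begin{theorem}[\cite{Bol}]
Let $0<\eps<1$, $x\in B_X$ and $x^*\in S_{X^*}$, with $|1-x^*(x)|<\eps^2/4$. Then some $y\in S_X$ and $y^*\in S_{X^*}$ satisfy $y^*(y)=1$, $\|x-y\|<\eps$ and $\|x^*-y^*\|<\eps$.
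\end{theorem}

The versions for operators and for bilinear forms are the following.

\begin{definition}[\cite{AAGM,ABGM}]
A pair $(X,Y)$ of Banach spaces has the \emph{Bishop-Phelps-Bollob\'as property} (BPBp) if to each $\eps>0$ there corresponds $\eta>0$ with this property: whenever $T\colon X\to Y$ has norm one, $x_0\in S_X$ and $\|Tx_0\|>1-\eta$, one can find $S\colon X\to Y$ and $x_1\in S_X$ with
\[
\|S\|=\|Sx_1\|=1,\qquad \|S-T\|<\eps,\qquad \|x_1-x_0\|<\eps .
\]
The \emph{BPBp for bilinear forms} is defined in the same way, with bilinear forms on $X\times Y$ in place of operators and points of $S_X\times S_Y$ in place of points of $S_X$.
\end{definition}

The BPBp of $(X,Y)$ for bilinear forms clearly implies the BPBp of $(X,Y^*)$.

Much is known when the domain is a space of continuous functions. For uniformly convex $Y$, the BPBp was proved for $(\ell_\infty^n,Y)$ in \cite{AAGM}, for $(c_0,Y)$ by Kim \cite{Kim}, and for all real pairs $(C(K),Y)$ by Kim and Lee \cite{KL}. Acosta \cite{A} obtained the complex pairs $(C_0(L),Y)$, even for uniformly complex convex $Y$. This covers all commutative and noncommutative $L_p$-spaces with $1\le p<\infty$. Kim, Lee and Mart\'in \cite{KLM} proved the BPBp for bilinear forms on complex $C_0(L_1)\times C_0(L_2)$. Choi and Kim \cite{CK} treated $(c_0(X),Y)$ for uniformly convex $X$ and $Y$. The pair $(C(K),C(S))$ has the BPBp in the real case \cite{ABC}, and also in the complex case by recent work of Dantas and del R\'io \cite{DR}, which builds on \cite{GMR}.

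The theorems of \cite{A} and \cite{KLM} are statements about commutative $C^*$-algebras, and it is natural to ask for which $C^*$-algebras they hold. Alaminos, Pay\'a and Villena \cite{APV} proved that norm attaining weakly compact operators and bilinear forms are dense for a class of noncommutative algebras. We know of no earlier work on the BPBp in this setting.

From now on all spaces are complex. Call a $C^*$-algebra \emph{almost commutative} if it is the direct sum of a commutative algebra and a finite-dimensional one, either of which may be zero. Our main result, Theorem~\ref{main}, says that this condition is the exact limit of the commutative theory. If $Y$ is an infinite-dimensional Hilbert space or predual of a von Neumann algebra, then $(A,Y)$ has the BPBp precisely when $A$ is almost commutative. A pair of $C^*$-algebras has the BPBp for bilinear forms precisely when one of them is finite-dimensional or both are almost commutative.

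In particular, the theorem of Kim and Lee has no extension to $K(\ell_2)$, $B(\ell_2)$ or $C([0,1],M_2)$, even with range $\ell_2$. The pair $(c_0(M_2),\ell_2)$ also fails the BPBp, although $(M_2,\ell_2)$ has it; compare \cite{CK}. We prove that almost commutativity is necessary for all infinite-dimensional $L_p$ ranges with $1\le p<\infty$. For $p\ne1,2$ we have not decided whether a noncommutative finite-dimensional summand is allowed.

Both directions depend on the second order shape of the unit ball near a projection. At the unit of an algebra, small perturbations can be amplified by exponentiation. This is the idea behind Smith's theorem \cite{Sm} that the norm of a Banach algebra is strongly subdifferentiable at the unit, and we use it in a projective tensor product. A finite-dimensional summand is amplified by rescaling instead. In general neither method is available. Near a rank one projection in $M_2$, off-diagonal entries $b,c$ have second order cost $\max\{|b|,|c|\}^2$. This is not a quadratic form, and the central limit theorem turns that fact into a counterexample.

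\section{Main Result}

We use three known facts about $C^*$-algebras. The first is the noncommutative Grothendieck inequality \cite{H}: for a bounded bilinear form $V$ on a product of two $C^*$-algebras there are states $\mu_1,\mu_2,\mu_1',\mu_2'$ with
\begin{equation}\label{GT}
|V(a,b)|\le\|V\|\big(\mu_1(a^*a)+\mu_2(aa^*)\big)^{1/2}\big(\mu_1'(b^*b)+\mu_2'(bb^*)\big)^{1/2}.
\end{equation}
It implies that every operator from a $C^*$-algebra into the dual of another one is weakly compact. For a finitely supported positive measure $m$ and a function $a$ with values in a $C^*$-algebra, put
\[
\tn a^2=\max\Big\{\Big\|\int a^*a\,dm\Big\|,\Big\|\int aa^*\,dm\Big\|\Big\}.
\]
Then \eqref{GT} gives
\begin{equation}\label{GT2}
\int|V(a,b)|\,dm\le2\|V\|\,\tn a\,\tn b .
\end{equation}
The second fact is Haagerup's inequality \cite[Theorem 4.3]{DGT}: functionals $\psi,\chi$ on a $C^*$-algebra satisfy
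\begin{equation}\label{cc}
\|\psi\|^2+\tfrac12\|\chi\|^2\le\max_{|\lambda|=1}\|\psi+\lambda\chi\|^2 .
\end{equation}
The third is Parrott's theorem \cite{P,DKW}. Let $e$ be a projection in a unital $C^*$-algebra $M$ and $e^\perp=1-e$. If $\|ex\|<1$ and $\|xe\|<1$, then $x$ differs from an element of $B_M$ by an element of $e^\perp Me^\perp$. In block notation, it suffices to replace $x_{22}$ by $-x_{21}x_{11}^*(e-x_{11}x_{11}^*)^{-1}x_{12}$.

Let $M,M'$ be unital $C^*$-algebras with nonzero projections $e,e'$. A \emph{state at $e$} is a state taking the value $1$ at $e$. We call a bilinear form $V$ on $M\times M'$ \emph{centred} at $(e,e')$ if
\begin{itemize}
\item $V(\cdot,e')$ is a state at $e$ and $V(e,\cdot)$ is a state at $e'$, and
\item $V(x,y)=0$ whenever $x\in e^\perp Me^\perp$ or $y\in e'^\perp M'e'^\perp$.
\end{itemize}

\begin{lemma}\label{centre}
If $\|V\|\le1$ and $\re V(e,e')\ge1-\eta$ with $0<\eta<1/4$, then there is a centred form $V_1$ with $\|V_1-V\|\le C\sqrt\eta$, where $C$ is an absolute constant.
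\end{lemma}

\begin{proof}
If $c$ is in the unit ball of $e^\perp Me^\perp$, then $\|e+\lambda c\|\le1$ for $|\lambda|=1$. So \eqref{cc} gives $\|V(c,\cdot)\|\le2\sqrt\eta$, and the same holds in the second variable. Hence the form
\[
V_0(x,y)=V(x-e^\perp xe^\perp,\,y-e'^\perp ye'^\perp)
\]
is within $6\sqrt\eta$ of $V$.

Write $V(\cdot,e')=\langle\pi(\cdot)\xi,\xi'\rangle$ with a representation $\pi$ and $\|\xi\|,\|\xi'\|\le1$. Both $\xi$ and $\xi'$ are within $\sqrt{2\eta}$ of $\pi(e)\xi$. The normalization of $\pi(e)\xi$ therefore defines a state $\phi$ at $e$ within $O(\sqrt\eta)$ of $V(\cdot,e')$. Similarly there is a state $\phi'$ at $e'$ within $O(\sqrt\eta)$ of $V(e,\cdot)$. The form
\begin{equation}\label{V1}
V_1(x,y)=V_0\big(x-\phi(x)e,\,y-\phi'(y)e'\big)+\phi(x)\phi'(y)
\end{equation}
is centred, and $V_1-V_0$ equals
\[
\phi\otimes\big(\phi'-V_0(e,\cdot)\big)+\big(\phi-V_0(\cdot,e')\big)\otimes\phi'+\big(V_0(e,e')-1\big)\,\phi\otimes\phi',
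\]
which has norm $O(\sqrt\eta)$.
\end{proof}

In \eqref{V1} one may use any state $\phi'$ at $e'$ within $O(\sqrt\eta)$ of $V(e,\cdot)$. If $M'$ is a von Neumann algebra and $V(e,\cdot)$ is normal, the construction with a normal representation gives a normal $\phi'$.

All our positive results come from the next proposition. Its algebras $N$ and $N'$ need not be commutative.

\begin{proposition}\label{prop}
For $\eps>0$ and $d\in\mathbb N$ there is $\eta>0$ with the following property. Let $V$ be centred at $(e,e')$ with $\|V\|\le1+\eta$, and assume one of these conditions:
\begin{itemize}
\item[(I)] $\dim M'\le d$;
\item[(II)] $M=F\oplus N$ and $M'=F'\oplus N'$ with $\dim F,\dim F'\le d$, where $e=e_F\oplus1$ and $e'=e'_F\oplus1$. Zero summands are allowed.
\end{itemize}
Then there are states $\nu$ at $e$ and $\nu'$ at $e'$ such that $\|V+\eps\,\nu\otimes\nu'\|=1+\eps$. Thus $V+\eps\,\nu\otimes\nu'$ attains its norm at $(e,e')$.
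\end{proposition}

\begin{proof}
We take $\eta=\delta^3$, where $0<\delta<1$ will be chosen at the end. In particular $\|V\|\le2$. Put $\phi=V(\cdot,e')$ and $\phi'=V(e,\cdot)$.

Call a pair $(Z,K)$ in $M\times eMe$ \emph{tangent} if
\[
e^\perp Ze^\perp=0,\qquad eZZ^*e\le2K,\qquad eZ^*Ze\le2K .
\]
Tangent pairs satisfy $\|Z\|^2\le8\|K\|$. They form a convex set which is invariant under $(Z,K)\mapsto(Z/t,K/t^2)$ for $t>0$. For $x\in B_M$ put
\[
z=z(x)=x-e-e^\perp xe^\perp,\qquad k=k(x)=e-\re(exe).
\]
Since $ez=ex-e$ and $ze=xe-e$, the pair $(z,k)$ is tangent, and $\re(eze)=-k$. Primes will denote the corresponding objects for $y\in B_{M'}$. Define
\[
\gamma(Z,K;Z',K')=\re V(Z,Z')-\phi(K)-\phi'(K').
\]
As $V$ is centred,
\[
\Gamma(x,y):=\re V(x,y)-1=\gamma(z,k;z',k'),\qquad\text{and}\qquad\Gamma\le\eta .
\]
All measures below are finitely supported positive measures on $B_M\times B_{M'}$. Call $m$ \emph{admissible} if $\|\int k\,dm\|\le1$ and $\|\int k'\,dm\|\le1$. We shall prove that, for small $\delta$,
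\begin{equation}\label{goal}
\int\Gamma\,dm\le\frac\eps2\qquad\text{for every admissible }m .
\end{equation}

\medskip\noindent
\emph{Step 1: \eqref{goal} implies the proposition.}
By homogeneity, for every measure $m$ the affine function
\[
(\nu,\nu')\longmapsto\int\Big(\frac\eps2\,\nu(k)+\frac\eps2\,\nu'(k')-\Gamma\Big)dm
\]
has nonnegative maximum on the weak$^*$ compact convex set of pairs of states at $e$ and $e'$. These functions form a convex cone. By the minimax theorem, they are all nonnegative at a single pair $(\nu,\nu')$. Taking point masses, we get
\[
\re V(x,y)+\frac\eps2\re\big(\nu(x)+\nu'(y)\big)\le1+\eps\qquad(x\in B_M,\ y\in B_{M'}).
\]
Replace $(x,y)$ by $(\lambda x,\bar\lambda y)$ and maximize over $|\lambda|=1$. The second term becomes $\frac\eps2|\nu(x)+\overline{\nu'(y)}|$. For scalars $a,b$ in the unit disc we have $|a+\bar b|\ge\frac12|a+\bar b|^2\ge2\re(ab)$. Hence $\re(V+\eps\,\nu\otimes\nu')\le1+\eps$ on $B_M\times B_{M'}$, with equality at $(e,e')$.

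\medskip\noindent
\emph{Step 2: if $m$ is supported in $B_{eMe}\times B_{e'M'e'}$, then}
\begin{equation}\label{corner}
\int\Gamma\,dm\le18\sqrt\eta\,\max\Big\{\Big\|\int k\,dm\Big\|,\Big\|\int k'\,dm\Big\|\Big\}.
\end{equation}
We may assume that $m$ is admissible and prove the bound $18\sqrt\eta$. Work in the Banach algebra $eMe\,\widehat\otimes_\pi\,e'M'e'$, whose unit is $e\otimes e'$. Put $h=\int\im x\,dm$, $h'=\int\im y\,dm$ and
\begin{align*}
u&=\int(x\otimes y-e\otimes e')\,dm-ih\otimes e'-e\otimes ih'\\
&=\int z\otimes z'\,dm-\Big(\int k\,dm\Big)\otimes e'-e\otimes\int k'\,dm .
\end{align*}
Each of the three terms in the first line generates a semigroup of contractions. By the Lie product formula, $\|\exp(su)\|\le1$ for $s\ge0$. The second line gives $\re V(u)=\int\Gamma\,dm$. It also gives $\|u\|\le6$, by \eqref{GT2} and $\tn z^2,\tn{z'}^2\le2$. So for $0<s\le1/6$,
\[
1+\eta\ge\re V(\exp(su))\ge1+s\int\Gamma\,dm-72s^2 .
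\]
The choice $s=\sqrt\eta/6$ proves \eqref{corner}.

\medskip\noindent
\emph{Step 3: bounded tangent pairs.}
Let $L\ge1$. We write $O_L(\cdot)$ for estimates whose constants depend only on $L$ and $d$, and we assume that $\delta$ is small in terms of $L$. Suppose that $(Z,K)$ and $(Z',K')$ are tangent, with
\[
\|K\|,\|K'\|\le L,\qquad\|\re(eZe)\|,\|\re(e'Z'e')\|\le L\delta .
\]
We claim that
\begin{equation}\label{tangent}
\gamma(Z,K;Z',K')\le O_L(\delta).
\end{equation}
Put $W=Z-\re(eZe)$ and $x=e+\delta W-\delta^2(K+c\delta e)$, where $0<c\le1/\delta$. Since $eWe$ is skew-adjoint,
\[
exx^*e=e+\delta^2\big(eZZ^*e-2K\big)-2c\delta^3e+O_L(\delta^3),
\]
with a constant independent of $c$. There is a similar formula for $ex^*xe$. Thus $\|ex\|<1$ and $\|xe\|<1$ for a suitable $c=c(L)$. Define $y$ likewise. By Parrott's theorem, and because $V$ is centred,
\[
1+\delta^3\ge\re V(x,y)=1+\delta^2\gamma(Z,K;Z',K')+O_L(\delta^3).
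\]
This proves \eqref{tangent}.

\medskip\noindent
\emph{Step 4: splitting an admissible measure.}
Fix an admissible $m$. In the rest of the proof, $C$ denotes constants depending only on $d$. In case (II), subscripts $F$ and $N$ denote the two components of an element of $M$ or $M'$. Put
\[
\zeta=z'\ \text{ in case (I)},\qquad\zeta=(z_F,z'_F)\ \text{ in case (II)},\qquad t=\|\zeta\|,
\]
using the maximum norm on pairs. In a finite-dimensional algebra, a tangent pair satisfies $\|Z\|^2\le8\operatorname{Tr}K$. Therefore $\int t^2\,dm\le C$.

There are seminorms $\|\cdot\|_V\le2\|\cdot\|$ on $M$ and $M'$ such that
\begin{equation}\label{semi}
|V(a,b)|\le\|a\|_V\|b\|_V,\qquad\int\big(\|z\|_V^2+\|z'\|_V^2\big)\,dm\le C .
\end{equation}
In case (II), take $\sqrt2$ times the seminorms in \eqref{GT}, and use $\|z_F\|\le t$ and $\tn{z_N}^2\le2$. In case (I), take $\|a\|_V=\|V(a,\cdot)\|$ and $\|b\|_V=\|b\|$. To check \eqref{semi} in this case, let $\psi=\langle\pi(\cdot)\xi,\xi'\rangle$ with $\|\xi\|,\|\xi'\|\le1$. Then
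\[
|\psi(z)|\le\|\pi(z^*e)\xi'\|+\|\pi(ze)\xi\|,
\]
so $\int|\psi(z)|^2dm\le8$. Apply this to the functionals $V(\cdot,b)/2$, with $b$ in an Auerbach basis of $M'$.

Fix $0<\theta<1$. Partition the unit sphere of the space containing $\zeta$ into at most $n=n(\theta,d)$ sets of diameter at most $\theta$, and put $L=n/\theta^2$. The set $\{t>\delta\}$ has measure at most $C/\delta^2$, so it contributes at most $C\delta$ to $\int\Gamma\,dm$. Divide $\{0<t\le\delta\}$ into at most $n$ cells according to the position of $\zeta/t$. Call a cell $P$ \emph{heavy} if $w_P:=\int_Pt^2\,dm\ge1/L$.

Let $P_0$ be the union of $\{t=0\}$ and the cells which are not heavy. Then $\int_{P_0}t^2\,dm\le\theta^2$. In case (I) we have $\Gamma\le t\|z\|_V$. In case (II),
\[
\Gamma(x,y)\le\Gamma(e_F\oplus x_N,\,e_F'\oplus y_N)+Ct\big(\|z\|_V+\|z'\|_V+t\big).
\]
By \eqref{corner}, \eqref{semi} and the Cauchy-Schwarz inequality, in both cases
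\begin{equation}\label{light}
\int_{P_0}\Gamma\,dm\le18\sqrt\eta+C\theta .
\end{equation}

\medskip\noindent
\emph{Step 5: a heavy cell.}
Let $P$ be heavy. Let $\E$ and $\tn\cdot$ refer to the probability $t^2m/w_P$ on $P$. Put $Z=z/t$, $K=k/t^2$, $\bar Z=\E Z$ and $\bar K=\E K$, and similarly with primes. Then
\[
\int_P\Gamma\,dm=w_P\,\E\gamma(Z,K;Z',K').
\]
The pair $(\bar Z,\bar K)$ is tangent and $\|\bar K\|\le1/w_P\le L$. Also $\re(e\bar Ze)=-\E(tK)$ has norm at most $L\delta$. We claim that
\begin{equation}\label{heavy}
\E\gamma(Z,K;Z',K')\le O_L(\delta)+C\theta\big(1+\E\|Z\|_V+\E\|Z'\|_V\big).
\end{equation}
We start from the identity
\begin{equation}\label{cov}
\E\gamma(Z,K;Z',K')=\gamma(\bar Z,\bar K;\bar Z',\bar K')+\re\E V(Z-\bar Z,Z'-\bar Z').
\end{equation}
In case (I) we have $\|Z'-\bar Z'\|\le\theta$, so \eqref{heavy} follows from \eqref{tangent} and \eqref{semi}.

In case (II) we have $\|Z_F-\bar Z_F\|\le\theta$ and $\|Z_F'-\bar Z_F'\|\le\theta$. So, up to the second term on the right of \eqref{heavy}, the right side of \eqref{cov} equals
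\[
\Sigma=\gamma(\bar Z,\bar K;\bar Z',\bar K')+\re\E V(Z_N-\bar Z_N,\,Z'_N-\bar Z'_N).
\]
We split $\Sigma$ into a part covered by Step 3 and a part covered by Step 2. Put $h=\im\bar Z_N$. Then $\tn{Z_N}^2\le2L$, $\|h\|^2\le2L$ and $\bar Z_N=ih+O_L(\delta)$. The pair
\[
\hat Z=\bar Z_F\oplus ih,\qquad\hat K=\bar K_F\oplus\tfrac12h^2
\]
satisfies the hypotheses of Step 3, and $\hat Z=\bar Z+O_L(\delta)$. Next put
\[
\tilde x=e_F\oplus\exp(-ith)x_N\in B_{eMe},\qquad\tilde Z=z(\tilde x)/t,\qquad\tilde K=k(\tilde x)/t^2 .
\]
Insert $x_N=1+tZ_N$ and expand the exponential in its power series. The element $h$ is constant on $P$, so each term can be estimated in the norm $\tn\cdot$. We obtain
\[
\tilde Z=Z_N-ih-t\big(ihZ_N+\tfrac12h^2\big)+t^2R,\qquad\tn R=O_L(1).
\]
Since $\re Z_N=-tK_N$ and $\re\tilde Z=-t\tilde K$, it follows that
\[
\tilde K=K_N+\re(ihZ_N)+\tfrac12h^2-t\re R .
\]
Consequently
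\[
\tn{\tilde Z-(Z_N-\bar Z_N)}=O_L(\delta),\qquad
\E\tilde K=\bar K_N-\tfrac12h^2+O_L(\delta)=\bar K-\hat K+O_L(\delta).
\]
Make the same constructions in $M'$. By \eqref{GT2},
\[
\Sigma=\gamma(\hat Z,\hat K;\hat Z',\hat K')+\E\gamma(\tilde Z,\tilde K;\tilde Z',\tilde K')+O_L(\delta).
\]
The first term is at most $O_L(\delta)$ by \eqref{tangent}. The second equals $w_P^{-1}\int_P\Gamma(\tilde x,\tilde y)\,dm$. By \eqref{corner} it is at most $18\sqrt\eta\max\{\|\E\tilde K\|,\|\E\tilde K'\|\}=O_L(\delta)$. This proves \eqref{heavy}.

Finally, multiply \eqref{heavy} by $w_P$ and sum over the heavy cells. We have
\[
\sum_Pw_P\le C,\qquad\sum_Pw_P\,\E\|Z\|_V\le\int t\|z\|_V\,dm\le C,
\]
and likewise for $Z'$. Together with \eqref{light}, this gives $\int\Gamma\,dm\le C\theta+O_L(\delta)$. Choose first $\theta$, which determines $L$, and then $\delta$. This yields \eqref{goal}.
\end{proof}

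We can now state the main theorem.

\begin{theorem}\label{main}
Let $A$ and $B$ be nonzero $C^*$-algebras.
\begin{itemize}
\item[(a)] Let $Y$ be a nonzero Hilbert space or predual of a von Neumann algebra. Then $(A,Y)$ has the BPBp if and only if $Y$ is finite-dimensional or $A$ is almost commutative.
\item[(b)] The pair $(A,B)$ has the BPBp for bilinear forms if and only if one of the two algebras is finite-dimensional or both are almost commutative.
\item[(c)] If $(A,L_p(\M))$ has the BPBp for some infinite-dimensional von Neumann algebra $\M$ and some $1\le p<\infty$, then $A$ is almost commutative.
\end{itemize}
\end{theorem}

The proof requires some facts about $L_p(\M)$ and two more lemmas. We use Haagerup's $L_p$-spaces, with the trace functional $\tr$ on $L_1(\M)=\M_*$; see \cite{PX}. They include the spaces $L_p(\mu)$ and the Schatten classes. For $1\le r,s<\infty$, the Mazur map
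\[
u|y|\longmapsto u|y|^{r/s}
\]
is uniformly continuous from the unit ball of $L_r(\M)$ into $L_s(\M)$ \cite{R}. Suppose also that $\rho\in L_1(\M)$ is positive with $\tr\rho=1$, and that $g$ lies in a finite-dimensional commutative $*$-subalgebra of $\M$. Then
\begin{equation}\label{HJX}
\|\rho^{1/2q}g\rho^{1/2q}\|_q\le\big(\tr(\rho|g|^q)\big)^{1/q}\qquad(1\le q<\infty).
\end{equation}
Indeed, by \cite[Theorem 5.1]{HJX}, a positive contraction which preserves faithful normal states induces contractions between the symmetrically embedded $L_q$-spaces. Inequality \eqref{HJX} is this theorem for the compression of the subalgebra by the support of $\rho$.

Let $\Omega_n=\{\pm1,\pm i\}^n$, with coordinate functions $g_1,\dots,g_n$. On $\Omega_n\times\Omega_n$, denote the coordinates of the two factors by $r_j$ and $r_j'$. From now on, $\E$ is the mean with respect to the uniform probability. Put
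\[
D_n=C(\Omega_n\times\Omega_n,M_2)\oplus\ell_\infty^n\oplus\mathbb C,\qquad
e_n=\left(\begin{pmatrix}1&0\\0&0\end{pmatrix},1,1\right)\in D_n .
\]

\begin{lemma}\label{model}
Let $1\le p<\infty$, and let $q$ be the conjugate exponent. There are $\eps_0>0$, $n_0\in\mathbb N$ and operators $T_n\colon D_n\to L_p(\Omega_n)$ with the following properties.
\begin{itemize}
\item[(i)] $T_ne_n=1$, $\|T_n\|\to1$, and $\|T_nx\|_2\le2\|x\|$ for all $x$.
\item[(ii)] Let $n\ge n_0$, and define $V_n(x,g)=\E(g\,T_nx)$ on $D_n\times C(\Omega_n)$. Suppose that a bilinear form $V$ satisfies
\[
V(e_n,1)=1,\qquad|V(x,g)|\le\|x\|\,\|g\|_{L_q(P)}
\]
for some probability $P$ on $\Omega_n$, where the last norm means the supremum norm if $p=1$. Then $\|V-V_n\|\ge\eps_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $x=\left(\left(\begin{smallmatrix}a&b\\c&*\end{smallmatrix}\right),(\lambda_j)_{j=1}^n,\lambda_0\right)$, and let $\lambda_{\rm av}$ be the average of $\lambda_1,\dots,\lambda_n$. For small $\sigma,\tau>0$, independent of $n$, define
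\begin{gather*}
\phi(x)=\tau\,\E a+\tau\lambda_{\rm av}+(1-2\tau)\lambda_0,\\
\beta_j=\E(b\bar r_j)+\E(c\bar r'_j),\qquad w_j=\frac{\lambda_j-\lambda_{\rm av}}{\sqrt n},\\
T_nx=\phi(x)+\sigma\sum_{j=1}^n(\beta_j+w_j)g_j .
\end{gather*}
Clearly $T_ne_n=1$.

\medskip\noindent
\emph{Proof of} (i). Let $\|x\|\le1$. Put $\alpha=\|\max\{|b|,|c|\}\|_{L_2}$ and $\omega=\|w\|_2$. We have $|a|^2\le1-\max\{|b|,|c|\}^2$ and $|\lambda_{\rm av}|^2\le1-\omega^2$. By convexity,
\begin{equation}\label{phi}
|\phi(x)|^2\le1-\tau(\alpha^2+\omega^2).
\end{equation}
Bessel's inequality gives $\|\beta\|_2\le2\alpha$, so $\|\beta+w\|_2\le3$. Consider the independent sums $X=\sum w_jr_j$ and $X'=\sum w_jr_j'$. Then
\[
|\langle\beta,w\rangle|=|\E(b\bar X)+\E(c\bar X')|\le\alpha\,\big\||X|+|X'|\big\|_2=\alpha\big(2\omega^2+2\|X\|_1^2\big)^{1/2}.
\]
Now $|w_j|\le2/\sqrt n$, $\omega\le1$ and $\E r_j^2=0$. By Lindeberg's central limit theorem, $\|X\|_1=\frac{\sqrt\pi}2\,\omega+o(1)$ as $n\to\infty$, uniformly in $x$. With $\kappa=(2+\pi/2)^{1/2}$ we obtain
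\begin{equation}\label{gap}
\|\beta+w\|_2^2\le4\alpha^2+2\kappa\alpha\omega+\omega^2+o(1)\le\Lambda(\alpha^2+\omega^2)+o(1),
\end{equation}
where $\Lambda$ is the largest eigenvalue of $\left(\begin{smallmatrix}4&\kappa\\\kappa&1\end{smallmatrix}\right)$. Since $\kappa<2$, we have $\Lambda<5$.

For $\zeta\in\mathbb C$, Taylor's formula gives
\[
|1+\zeta|^p\le1+p\re\zeta+\tfrac p2|\zeta|^2+\tfrac{p(p-2)}2(\re\zeta)^2+O\big(|\zeta|^3+|\zeta|^{p+3}\big).
\]
With Khintchine's inequality, this yields a constant $C_p$ such that
\begin{equation}\label{taylor}
\Big\|1+\sum v_jg_j\Big\|_p^2\le1+\tfrac p2\|v\|_2^2+C_p\|v\|_2^3\qquad(v\in\mathbb C^n,\ \|v\|_2\le1).
\end{equation}
Fix $\Lambda'\in(\Lambda,5)$ and put $\tau=\frac p2\Lambda'\sigma^2$. Choose $\sigma\le1/6$ so small that
\[
\tau\le\tfrac12,\qquad\big(\tfrac p2+6C_p\sigma\big)\Lambda\le\tfrac p2\Lambda',\qquad\|T_nx-\phi(x)\|_p\le\tfrac12
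\]
for all $n$ and all $\|x\|\le1$. If $|\phi(x)|\le1/2$, then $\|T_nx\|_p\le1$. Otherwise apply \eqref{taylor} with $v=\sigma(\beta+w)/\phi(x)$. By \eqref{phi} and \eqref{gap},
\[
\|T_nx\|_p^2\le|\phi(x)|^2+\big(\tfrac p2+6C_p\sigma\big)\sigma^2\|\beta+w\|_2^2\le1+o(1).
\]
Also $\|T_nx\|_2\le1+3\sigma\le2$. This proves (i).

\medskip\noindent
\emph{Proof of} (ii). Here $C$ denotes constants independent of $n$ and $V$. Let $\delta_1,\dots,\delta_n$ be the unit vectors of $\ell_\infty^n$. For real $t$, define unitaries of $D_n$ by
\[
x_j(t)=\left(\begin{pmatrix}\cos t&ir_j\sin t\\ir_j'\sin t&r_jr_j'\cos t\end{pmatrix},\ \exp\big(\tfrac i2t\sqrt n\,\delta_j\big),\ 1\right).
\]
Put
\[
G_j=\tfrac52i\sigma g_j,\qquad s=|G_j|^2=\tfrac{25}4\sigma^2,\qquad u_j=(p-1)\re G_j-i\im G_j .
\]
Both $x_j(0)$ and $2e_n-x_j(0)$ lie in the unit ball, so $V(x_j(0),1)=1$. Hence the smooth function
\[
t\longmapsto\re V\big(x_j(t),\exp(tu_j)\big)-\|\exp(tu_j)\|_{L_q(P)}
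\]
is nonpositive and vanishes at $0$. Its second derivative at $0$ is therefore nonpositive.

For $p=1$ the norm in this formula is constant. For $p>1$ it equals $(\int\exp(tp\re G_j)\,dP)^{1/q}$, whose second derivative at $0$ is at most $p(p-1)\int(\re G_j)^2dP$. In the latter case $V(e_n,g)=\int g\,dP$, because $L_q(P)$ is smooth. So $P$ is within $\|V-V_n\|$ of the uniform probability in total variation norm. Averaging over $j$, we obtain in both cases
\begin{equation}\label{upper}
\re V(U_n)\le\tfrac12p(p-1)s+C\|V-V_n\|,
\end{equation}
where, with dots denoting derivatives,
\[
U_n=\frac1n\sum_{j=1}^n\big(x_j(0)\otimes u_j^2+2\dot x_j(0)\otimes u_j+\ddot x_j(0)\otimes1\big).
\]

The projective norms of the $U_n$ in $D_n\otimes C(\Omega_n)$ are bounded. Indeed, the $u_j$, the $x_j(0)$ and the matrix components of the $\dot x_j(0)$ are uniformly bounded, and $\|\frac1n\sum_j\ddot x_j(0)\|\le1$. The remaining term is $in^{-1/2}\sum_j\delta_j\otimes u_j$. By \eqref{GT2}, its projective norm is at most $2\max_j\|u_j\|_\infty$.

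We now compute $V_n(U_n)$. We have $T_nx_j(0)=1$. The coefficient of $g_j$ in $T_n\dot x_j(0)$ is $i\sigma(\frac52-\frac1{2n})$. The mean of $T_n\ddot x_j(0)$ is $-\frac54\tau$. Moreover
\[
\E u_j=0,\qquad\E u_j^2=\tfrac12(p^2-2p)s,\qquad\E(u_jG_j)=\tfrac12ps,
\]
and $u_j$ is independent of $g_l$ for $l\ne j$. Hence
\[
V_n(U_n)=\tfrac12(p^2-2p)s+ps-\tfrac54\tau+O(1/n).
\]
Comparing with \eqref{upper}, and using the bound on $U_n$, we get
\[
C\|V-V_n\|\ge\tfrac12ps-\tfrac54\tau-O(1/n)=\tfrac58p\sigma^2(5-\Lambda')-O(1/n).
\]
Since $\Lambda'<5$, this proves (ii).
\end{proof}

The next lemma carries this example into any algebra which is not almost commutative. Such an algebra may have no projections, so we pass through its bidual.

\begin{lemma}\label{transfer}
Suppose that $A$ is not almost commutative, and let $D=D_n$ and $e=e_n$. There are a weak$^*$ continuous contraction $Q\colon A^{**}\to D$ and a point $x_0\in S_A$ with $Qx_0=e$ which have the following property. If $x\in B_A$ and $\|x-x_0\|\le\delta\le1/10$, then there is a linear contraction $J\colon D\to A^{**}$ with
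\[
\|QJ-\mathrm{Id}_D\|\le C\delta,\qquad\|2x-Je\|\le1 .
\]
Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Suppose that $A$ had only finitely many inequivalent irreducible representations of dimension at least two, all of them finite-dimensional. Their direct sum would be injective on the intersection $I$ of the kernels of the characters of $A$. Then $I$ would be a finite-dimensional ideal, and hence a direct summand, with commutative quotient. This is excluded by hypothesis.

Therefore, for any $l$, we can find finitely many inequivalent irreducible representations, on spaces $H_i$, and $l$ mutually orthogonal planes, each contained in some $H_i$. The algebra $\bigoplus_iB(H_i)$ is a direct summand of $A^{**}$. The simple summands of $D$ are copies of $M_2$ and $\mathbb C$. So we may regard $D$ as a $*$-subalgebra of $\bigoplus_iB(H_i)$ whose unit $1_D$ has finite rank. Let $Q$ be the compression by $1_D$, followed by a conditional expectation from the finite-dimensional algebra $1_DA^{**}1_D$ onto $D$. Kadison's transitivity theorem \cite[2.8.3]{Dix} provides a self-adjoint $x_0\in A$ with $x_01_D=e$. Truncating it by functional calculus, we may assume that $\|x_0\|=1$.

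Let $x$ be as in the statement, and put $f=1_D-e$. The elements $xe-e$, $x^*e-e$, $xf$ and $x^*f$ all have norm at most $\delta$. In particular $\|(1-x^*x)e\|\le2\delta$. Let $x=u|x|$ be the polar decomposition, and put
\[
E=\mathbf 1_{[1/2,1]}(|x|),\qquad v=uE,\qquad E'=vv^*=\mathbf 1_{[1/2,1]}(|x^*|).
\]
Functional calculus gives $\|2x-v\|\le1$, and also
\[
\|(1-E)e\|\le3\delta,\qquad\|Ef\|\le2\delta,\qquad\|E'f\|\le2\delta,\qquad\|ve-e\|\le3\delta .
\]
For the last bound, use $|\mathbf 1_{[1/2,1]}(t)-t|\le1-t^2$ on $[0,1]$.

Let $s_1$, $s_0$ and $r_0$ be the partial isometries in the polar decompositions of $Ee$, $(1-E)f$ and $(1-E')f$. Their initial projections are $e$, $f$ and $f$, and each is within $C\delta$ of its initial projection. Put
\[
s=s_1+s_0,\qquad r=vs_1+r_0,\qquad v_1=v(1-s_1s_1^*).
\]
Then $s^*s=r^*r=1_D$, and $r$ and $s$ are within $C\delta$ of $1_D$. Moreover $v_1s=0$ and $r^*v_1=0$. Choose a state $\chi$ of $D$ at $e$, and define
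\[
Jy=rys^*+\chi(y)v_1\qquad(y\in D).
\]
The two summands have orthogonal left supports and orthogonal right supports, so $J$ is a contraction. We have $Je=vs_1s_1^*+v_1=v$. Finally,
\[
\|rys^*-y\|\le C\delta\|y\|,\qquad\|Qv_1\|\le\|v_11_D\|=\|v_1(1_D-s)\|\le C\delta ,
\]
which gives the estimate for $QJ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Proof of} (c). Suppose that $(A,L_p(\M))$ has the BPBp and that $A$ is not almost commutative. Take $T_n$, $V_n$, $\eps_0$ and $n_0$ from Lemma~\ref{model}. Below, $C$ denotes absolute constants.

Since $\M$ is infinite-dimensional, it contains $C(\Omega_n)$ as a unital $*$-subalgebra. Under each minimal projection of $C(\Omega_n)$ choose a normal state of $\M$. Let $\rho_0\in L_1(\M)$ be the density of the average of these states. Then $\rho_0$ commutes with $C(\Omega_n)$ and $\tr(g\rho_0)=\E g$. Thus $\iota(g)=g\rho_0^{1/p}$ defines an isometry from $L_p(\Omega_n)$ into $L_p(\M)$.

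Fix $0<\delta<1/10$, and take $Q$ and $x_0$ from Lemma~\ref{transfer}. The operator $T=\iota T_nQ|_A$ satisfies $\|Tx_0\|=1$ and $\|T\|\le\|T_n\|$. So, for some $n\ge n_0$, the BPBp applied to $T/\|T\|$ gives $S\colon A\to L_p(\M)$ and $x_1\in S_A$ with
\[
\|S\|=\|Sx_1\|=1,\qquad\|x_1-x_0\|<\delta,\qquad\|S-T\|<2\delta .
\]
The operator $S$ is weakly compact, by reflexivity if $p>1$ and by \eqref{GT} if $p=1$. Let $J$ be the map which Lemma~\ref{transfer} associates with $x_1$. Then $S_1=S^{**}J\colon D_n\to L_p(\M)$ is a contraction, and
\[
\|S_1-\iota T_n\|\le C\delta .
\]
The inequality $\|2x_1-Je_n\|\le1$ forces $\|S_1e_n\|=1$. Write the polar decomposition of this element as $S_1e_n=u\rho^{1/p}$, where $\tr\rho=1$. Note that $\|u\rho^{1/p}-\rho_0^{1/p}\|_p\le C\delta$.

If $p>1$, define
\[
V(x,g)=\tr\big(\rho^{1/2q}g\rho^{1/2q}u^*S_1x\big)\qquad(x\in D_n,\ g\in C(\Omega_n)).
\]
Then $V(e_n,1)=1$. By \eqref{HJX}, the form $V$ satisfies the hypothesis of Lemma~\ref{model}(ii), with $P$ given by $\int g\,dP=\tr(\rho g)$. By uniform continuity of the Mazur maps, $u\rho^{1/2q}$ is close to $\rho_0^{1/2q}$ in $L_{2q}(\M)$. Hence $\rho^{1/q}=(u\rho^{1/2q})^*u\rho^{1/2q}$ is close to $\rho_0^{1/q}$. A second use of the Mazur map shows that $\rho^{1/2q}$ is close to $\rho_0^{1/2q}$. All these distances tend to $0$ with $\delta$, uniformly in $n$. Since
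\[
\tr\big(\rho_0^{1/2q}g\rho_0^{1/2q}\,\iota(T_nx)\big)=V_n(x,g),
\]
H\"older's inequality gives $\|V-V_n\|<\eps_0$ when $\delta$ is small enough.

If $p=1$, define $V(x,g)=\tr(gu^*S_1x)$. Then $\|V\|=V(e_n,1)=1$. Also
\[
\|(u^*-1)\rho_0^{1/2}\|_2^2\le2-2\re\tr(u^*\rho_0)\le C\delta .
\]
So for $x$ and $g$ in the unit balls,
\[
|V(x,g)-V_n(x,g)|\le C\delta+\|(u^*-1)\rho_0^{1/2}\|_2\,\|T_nx\|_2\le C\sqrt\delta .
\]
In both cases a small $\delta$ contradicts Lemma~\ref{model}(ii). This proves (c).

\medskip\noindent
\emph{Necessity in} (a) \emph{and} (b). Every Hilbert space is an $L_2$-space, and $\M_*=L_1(\M)$. So necessity in (a) follows from (c). For (b), suppose that both algebras are infinite-dimensional and that the BPBp for bilinear forms holds. Then $(A,B^*)$ and $(B,A^*)$ have the BPBp. By (c) with $p=1$, both algebras are almost commutative.

\medskip\noindent
\emph{Reduction to projections.}
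For the remaining implications, fix $0<\eps<1/2$ and $x_0\in S_A$, with polar decomposition $x_0=u|x_0|$. Put
\[
v=u\,\mathbf 1_{[1-\eps,1]}(|x_0|)\in A^{**},\qquad x_1=u\min\Big\{\frac{|x_0|}{1-\eps},1\Big\}\in S_A .
\]
Then $v$ is a nonzero partial isometry, and
\begin{equation}\label{cut}
x_0\in\eps v+(1-\eps)B_{A^{**}},\qquad\|x_1-x_0\|\le\eps,\qquad\|v\pm(x_1-v)\|\le1 .
\end{equation}
By the last property, a functional on $A^{**}$ which attains its norm at $v$ takes the same value at $x_1$.

There are a unital $C^*$-algebra $M$ and linear contractions $j\colon A^{**}\to M$ and $j_0\colon M\to A^{**}$ such that $j_0j=\mathrm{Id}$ and $e=j(v)$ is a projection. In general take $M=M_2(A^{**})$, and use the unitary
\[
U=\begin{pmatrix}v&1-vv^*\\1-v^*v&v^*\end{pmatrix}
\]
to define $j(x)=U^*\operatorname{diag}(x,0)$ and $j_0(y)=(Uy)_{11}$. Then $j(v)=\operatorname{diag}(v^*v,0)$. If $A$ is finite-dimensional, so is $M$.

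If $A$ is almost commutative, we make a different choice. Now $A^{**}=F\oplus N_1$, with $F$ finite-dimensional and $N_1$ commutative. So $v=Ue$ for a unitary $U$ and a projection $e=e_F\oplus e_1$ in $A^{**}$. Take $M=A^{**}$, $j(x)=U^*x$ and $j_0=j^{-1}$. A centred form vanishes on the summand $(1-e_1)N_1$, so it factors through $F\oplus e_1N_1$. This algebra and the projection $e$ have the form required in case (II) of Proposition~\ref{prop}.

Operators and forms on $A^{**}$ can be moved to $M$ by $j_0$ and brought back by $j$. It therefore suffices to approximate them on $M$ by ones which attain their norms at $e$. The dimension $d$ in Proposition~\ref{prop} will depend only on the given spaces.

\medskip\noindent
\emph{Sufficiency in} (b). By symmetry we may assume that $B$ is finite-dimensional or that both algebras are almost commutative. Let $\|V\|=1$ and $V(x_0,y_0)>1-\eta$; we have multiplied $V$ by a unimodular scalar to make this value real. Extend $V$ to $A^{**}\times B^{**}$ with the same norm. Let $v'$ and $y_1$ be the elements associated with $y_0$ as above. By \eqref{cut},
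\[
\re V(v,v')>1-\eta/\eps^2 .
\]
Move $V$ to $M\times M'$. If $\eta$ is small enough, apply Lemma~\ref{centre} and then Proposition~\ref{prop}, in case (I) or (II) respectively. Bringing the result back, we get a form $W$ on $A^{**}\times B^{**}$ with
\[
\|W\|=W(v,v')=1+\eps,\qquad\|W-V\|<2\eps .
\]
The observation after \eqref{cut}, applied in each variable in turn, shows that $W(x_1,y_1)=1+\eps$. The restriction of $W/(1+\eps)$ to $A\times B$ has norm one, attains it at $(x_1,y_1)$, and is within $3\eps$ of $V$.

\medskip\noindent
\emph{Sufficiency in} (a). Let $T\colon A\to Y$ satisfy $\|T\|=1$ and $\|Tx_0\|>1-\eta$. As $T$ is weakly compact, it extends to a contraction from $A^{**}$ into $Y$. After moving it to $M$, we have $\|Te\|>1-\eta/\eps$.

We embed $Y$ isometrically in the dual of a unital $C^*$-algebra $M'$, and take $e'=1$.
\begin{itemize}
\item If $Y=\M_*$, take $M'=\M$. By the Russo-Dye theorem, $Te$ has real part greater than $1-\eta/\eps$ at some unitary. Composing $T$ with a surjective isometry of $Y$, we may assume that this unitary is $1$.
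\item If $Y=H$ is a Hilbert space, take $M'=B(H)$ and $\xi_0=Te/\|Te\|$. Identify $\xi\in H$ with the functional $y\mapsto\langle y\xi,\xi_0\rangle$.
\end{itemize}
Apply Lemma~\ref{centre} to $V(x,y)=(Tx)(y)$. We can choose $\phi'\in Y$: it is a normal state in the first case, and the state identified with $\xi_0$ in the second. By \eqref{V1}, the centred form $V_1$ then comes from an operator $T_1\colon M\to Y$, with $T_1e=\phi'$.

If $\eta$ is small, then $\|T_1-T\|<\eps$ and Proposition~\ref{prop} applies to $V_1$. We use case (I) if $Y$ is finite-dimensional, and case (II) with $N'=M'$ if $A$ is almost commutative. We obtain states $\nu$ at $e$ and $\nu'$ on $M'$ with
\[
\|V_1+\eps\,\nu\otimes\nu'\|=1+\eps .
\]
It remains to replace $\nu'$ by an element of $Y$.

If $Y=\M_*$, let $\nu'=\nu'_n+\nu'_s$ be the decomposition into normal and singular parts. Put
\[
Sx=T_1x+\eps\,\nu(x)\big(\nu_n'+\|\nu_s'\|\phi'\big).
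\]
The norm of $\M^*$ is additive on normal and singular parts. Hence, for $x\in B_M$,
\[
\|Sx\|\le\|T_1x+\eps\nu(x)\nu_n'\|+\eps|\nu(x)|\,\|\nu'_s\|=\|T_1x+\eps\nu(x)\nu'\|\le1+\eps .
\]

If $Y=H$, put $Sx=T_1x+\eps\,\nu(x)\xi_0$. Let $x\in B_M$, rotated so that $\nu(x)\ge0$, and let $\xi\in S_H$. There is a unitary $y$ with
\[
y^*\xi_0=\xi,\qquad\re y\ge\re\langle\xi_0,\xi\rangle\,1 .
\]
If $\dim H\ge2$, take a suitable element of $SU(2)$ on a plane containing $\xi_0$ and $\xi$, and the identity on its orthogonal complement. If $\dim H=1$, take a scalar. Then
\begin{align*}
\re\langle Sx,\xi\rangle&=\re V_1(x,y)+\eps\nu(x)\re\langle\xi_0,\xi\rangle\\
&\le\re\big(V_1(x,y)+\eps\nu(x)\nu'(y)\big)\le1+\eps .
\end{align*}

In both cases $\|S\|=\|Se\|=1+\eps$ and $\|S-T\|<2\eps$. Bring $S$ back to $A^{**}$, where it attains its norm at $v$. Composing with a norming functional and using \eqref{cut}, we see that it also attains its norm at $x_1$. The restriction of $S/(1+\eps)$ to $A$ is within $3\eps$ of $T$, and $\|x_1-x_0\|\le\eps$. Since $\eps$ was arbitrary, $(A,Y)$ has the BPBp.
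\end{proof}

\end{document}
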